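\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\I{\mathrm{i}}
\newcommand\Id{\mathrm{Id}}
\newcommand\length{\mathrm{length}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\LARGE Shears and double covers suffice to build complete embedded curves of any topology in the ball of $\C^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{7mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give an elementary proof of a theorem of Alarc\'on and Globevnik: every open connected orientable surface can be realized as a complete properly embedded complex curve in the unit ball of $\C^2$ that passes through a prescribed closed discrete set. The curve is built from exponential shears, one explicit double cover, and Lagrange interpolation. No holomorphic approximation theorem and no earlier embedding theorem is used.

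\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Yang problem, complete complex curve, proper holomorphic embedding, shear.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 32H02, 32H35, 32C22.
}
\end{quote}

\section{Introduction}\label{sec:intro}

Yang \cite{Yang} asked in 1977 whether a bounded complex submanifold of $\C^N$ can be {\em complete}, meaning that all its divergent paths have infinite Euclidean length. Jones \cite{Jones} soon found immersed discs in $\C^2$ with this property, and immersed curves of every topological type were obtained by Alarc\'on and L\'opez \cite{AL-MA}.

Embedded curves in $\C^2$ are harder to come by, since a perturbation cannot remove a double point. The first examples are due to Alarc\'on and L\'opez \cite{AL-JEMS}, and Globevnik \cite{G-AM} constructed hypersurfaces in every dimension. Neither method controls the topology. Alarc\'on, Globevnik, and L\'opez \cite{AGL} then realized all finite topological types in the open unit ball $\B\subset\C^2$, and Globevnik \cite{G-JMAA} passed a complete disc through any closed discrete subset of $\B$. We refer to \cite{A-survey} for a survey. The last two results are contained in the following one.

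\begin{theorem}[Alarc\'on and Globevnik \cite{AG}]\label{th:intro}
Let $M$ be an open connected orientable smooth surface and let $\Lambda\subset\B$ be closed and discrete. Then $M$ carries a complex structure for which there is a complete proper holomorphic embedding $F\colon M\hookrightarrow\B$ with $\Lambda\subset F(M)$.
\end{theorem}

As observed in \cite{AG}, letting $\Lambda$ accumulate everywhere on the unit sphere gives the following.

\begin{corollary}
The embedding $F$ can be chosen so that $F(M)$ clusters at every point of the unit sphere.
\end{corollary}

We know of two proofs of Theorem \ref{th:intro}. The original one uses the labyrinths of \cite{AGL} and the automorphisms avoiding them, an interpolation lemma from \cite{G-JMAA}, Mergelyan's theorem, and the embedding theorem of \cite{AL-JGA}. That theorem rests in turn on the work of Wold \cite{Wold} and of Forstneri\v c and Wold \cite{FW}. The second proof, by Alarc\'on and Forstneri\v c \cite{AF}, is simpler and covers all pseudoconvex Runge domains. It relies on the labyrinths of Charpentier and Kosi\'nski \cite{CK} and on a lemma whose proof requires Mergelyan's theorem, Stolzenberg's theorem on polynomial hulls, the exposing of boundary points, and Anders\'en--Lempert theory.

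Our purpose is to prove Theorem \ref{th:intro} with none of these tools. We take for granted only the maximum principle, the Cauchy estimates, Sard's theorem, and the topology of surfaces.

The main observation concerns a compact convex set $C$ and a half-space $H$. If the boundary of a compact complex curve misses $C\cap H$, then one shear of the form
\[
	(z,w)\longmapsto\big(z,\,w+e^{N(z-a)}\big),
\]
together with a small isotopy of the boundary within the curve, makes the boundary miss all of $C$. Enlarging a polytope one face at a time, we can therefore push the boundary as far away as we like. Moreover, the new part of the curve stays close to the faces that were crossed. These faces are almost tangent to concentric spheres, so a path has to be long in order to move outward. Thus a single construction yields both properness and completeness. Shears of the same form steer the curve towards the points of $\Lambda$, and a double cover branched near one boundary point adds an end or a handle.

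Several ingredients have antecedents. Boundaries are pushed to infinity by shears in Globevnik and Stens{\o}nes \cite{GS}, Buzzard and Forstneri\v c \cite{BF}, and Wold \cite{Wold}. Lemma \ref{lem:extend} below, without its length estimate, is a special case of the main lemma of \cite{AL-JGA}. Enlarging a convex set by one half-space at a time is a device from Oka theory; see Forstneri\v c \cite{F-CAP}. Nested polytopes were used for completeness by Globevnik \cite{G-AM}, whose curves avoid most of each face, whereas ours follow the faces. Our double cover is a two-valued version of the shears with a pole used in \cite{Wold,FW,Orevkov}. Hitting points approximately and then correcting the error is the strategy of \cite{G-JMAA,AG}, and the outer induction is the usual one, as in \cite{FMM,AL-JGA,AG}. What we believe to be new is Lemma \ref{lem:cut}, its use for properness and completeness at once, and the explicit constructions of Lemmas \ref{lem:hit} and \ref{lem:graft}.

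Theorem \ref{th:intro} is obtained in full, but we do not reprove two refinements of it. The auxiliary result \cite[Theorem 3.1]{AG} allows more general initial curves than our Theorem \ref{th:main}, and it realizes the curve as a domain in a prescribed Riemann surface. The result of \cite{AF} allows more general targets. This suggests a question.

\begin{problem}
Is there an equally explicit construction in an arbitrary pseudoconvex Runge domain of $\C^2$?
\end{problem}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the terminology and constructs the three deformations we need. Section \ref{sec:MT} combines them to prove an approximation theorem (Theorem \ref{th:main}), of which Theorem \ref{th:intro} is a special case.

\section{Preliminaries}\label{sec:prelim}

We write $(z,w)$ for the coordinates, $|\cdot|$ for the norm, and $\langle\cdot,\cdot\rangle$ for the Hermitian product of $\C^2$. The interior and the boundary of a set $A$ are $\mathring A$ and $bA$. {\em Half-spaces} are closed and real affine. A {\em compact domain} in a surface is connected and smoothly bounded. An {\em embedding} is an injective immersion, and a holomorphic embedding of a compact set is understood to extend as such to a neighborhood. The {\em $f$-length} of a path $\gamma$ is the Euclidean length of $f\circ\gamma$.

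\subsection{Pieces and their extensions}

Let $D\Subset D'$ be compact domains, let $\Gamma$ be a component of $bD$, and let $k\in\{1,2,3\}$. We say that $D'$ has {\em type $(\Gamma,k)$} over $D$ if it arises by attaching a separate compact surface to each boundary curve of $D$, along that curve only, as follows. The curves other than $\Gamma$ receive annuli. The curve $\Gamma$ receives an annulus if $k=1$, a pair of pants if $k=2$, and a torus with two holes if $k=3$. When $k=1$ we call $D'\setminus\mathring D$ a {\em collar}.

Adding a collar to $D'$ does not change its type. Two domains of the same type over $D$ are diffeomorphic by a map which is the identity on $D$. We quote one purely topological fact.

\begin{lemma}[{\cite[Section 4]{FMM}}]\label{lem:exhaustion}
Every open connected orientable smooth surface has an exhaustion by compact domains $M_0\Subset M_1\Subset\cdots$ such that $M_0$ is a disc and each $M_j$, $j\ge1$, has some type $(\Gamma_j,k_j)$ over $M_{j-1}$.
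\end{lemma}

A {\em piece of radius $r>0$} is a pair $(D,f)$, where $D$ is a compact domain in an open Riemann surface and $f\colon D\to\C^2$ is a holomorphic embedding with $|f|=r$ and $d|f|\ne0$ on $bD$. Then $|f|<r$ on $\mathring D$. By keeping $f$ and adding a thin collar, on which $|f|>r$, we get pieces of any slightly larger radius. We call them {\em thickenings} of $D$.

A piece $(D',f')$ of radius larger than $r$ is an {\em $\epsilon$-extension} of $(D,f)$ if $D\subset\mathring D'$, with the same complex structure, and
\begin{equation}\label{eq:ext}
	|f'-f|<\epsilon\ \text{ on } D,\qquad |f'|>r-\epsilon\ \text{ on } D'\setminus D.
\end{equation}
It is {\em collared} if $D'\setminus\mathring D$ is a collar. An $\epsilon'$-extension of an $\epsilon$-extension is an $(\epsilon+\epsilon')$-extension. Pieces will be cut out of larger curves by the following standard remark.

\begin{lemma}\label{lem:trim}
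Let $f\colon X\to\C^2$ be a holomorphic embedding of an open Riemann surface, and let $K\subset X$ be a compact domain with $X\setminus\mathring K\cong bK\times[0,1)$. Assume that $\max_K|f|<s$ and that $\{|f|\le s\}$ is compact. Then for almost every $r\in(\max_K|f|,s)$ the component $D$ of $\{|f|\le r\}$ containing $K$ gives a piece $(D,f)$ of radius $r$, and $D\setminus\mathring K$ is a collar.
\end{lemma}

\begin{proof}
Take a regular value $r$ of $|f|$. The boundary curves of $D$ lie in the annuli which form $X\setminus K$. If one of them bounded a disc in its annulus, then $D$ would lie outside that disc and $|f|$ would exceed $r$ somewhere inside it, against the maximum principle. So each curve is essential in its annulus. Every annulus contains at least one of them because $D$ is compact, and at most one because $D$ is connected.
\end{proof}

\subsection{Pushing the boundary away}

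The next lemma is the heart of the paper. The set $L$ is an obstacle that the curve has to avoid.

\begin{lemma}\label{lem:cut}
Let $K$ be a compact domain in a Riemann surface $X$ and let $f\colon X\to\C^2$ be holomorphic. Let $C\subset\C^2$ be compact and convex, let $H$ be a half-space, and let $L\subset C\setminus bH$ be compact. Assume that
\[
	f(bK)\cap C\cap H=\emptyset\quad\text{and}\quad f(K)\cap L\cap H=\emptyset.
\]
Given $\epsilon>0$, there are a holomorphic automorphism $\Phi$ of $\C^2$ and a compact domain $K'$, obtained from $K$ by an isotopy supported in any prescribed neighborhood of $bK$, such that:
\begin{enumerate}[\rm (i)]
\item $\Phi(H)=H$ and $|\Phi-\Id|<\epsilon$ on $H$.
\item $\Phi(f(bK'))\cap C=\emptyset$ and $\Phi(f(K'))\cap L=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a unitary map and a translation we have $H=\{x\le0\}$, where $z=x+\I y$. Write $f=(z,w)$, so that $z$, $x$, and $y$ are also functions on $X$. By compactness and Sard's theorem, $x|_{bK}$ has a regular value $a>0$ so small that
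\[
	f(bK)\cap C\cap\{x\le a\}=\emptyset\quad\text{and}\quad L\cap\{0\le x\le a\}=\emptyset.
\]
Put $\Phi_N(z,w)=(z,w+e^{N(z-a)})$. This satisfies (i) for large $N$. As $N\to\infty$, both $\Phi_N$ and $\Phi_N^{-1}$ tend to the identity uniformly on compact subsets of $\{x<a\}$, and to infinity uniformly on compact subsets of $\{x>a\}$. Consequently:
\begin{enumerate}
\item[$(*)$] If two compact sets $E,E'\subset\C^2$ have no common point in $\{x<a\}$ and one of them misses $\{x=a\}$, then $\Phi_N(E)\cap E'=\emptyset$ for all large $N$.
\end{enumerate}

It remains to deal with the finitely many points $p\in bK$ at which $x=a$. For such $p$ we have $f(p)\notin C$, so $f(p)$ is interior to a half-space $H_p$ disjoint from $C$. Choose $\theta_p\in\R$ such that
\[
	H_p+(0,te^{\I\theta_p})\subset H_p\quad\text{for all } t\ge0.
\]
Since $dx\neq0$ along $bK$ at $p$, the function $z$ is a local coordinate at $p$. Take a small closed coordinate rectangle $R_p$ centered at $p$, with $f(R_p)\subset H_p$, in which $bK$ is a graph $y=h(x)$ missing the horizontal sides. We take the rectangles pairwise disjoint. Fix a smooth function $0\le\chi(x)\le1$ which equals $1$ near $a$ and vanishes near the vertical sides of $R_p$. For large $N$ choose $y_N\in\R$ with
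\[
	|y_N-h(a)|\le\pi/N\quad\text{and}\quad e^{\I Ny_N}=e^{\I\theta_p},
\]
and replace the graph of $h$ by that of $(1-\chi)h+\chi y_N$. Doing this at every $p$ deforms $K$ into a domain $K_N\subset K\cup\bigcup_pR_p$.

There is an $\eta>0$, independent of $N$, such that $bK_N\cap\{|x-a|<\eta\}$ consists of the horizontal segments $y=y_N$, one in each $R_p$. On such a segment
\[
	\Phi_N\circ f=f+\big(0,e^{N(x-a)}e^{\I\theta_p}\big)\in H_p,
\]
so its image misses $C$. The rest of $bK_N$ lies in the fixed compact set $(bK\cup\bigcup_pR_p)\cap\{|x-a|\ge\eta\}$. Applying $(*)$ to the $f$-image of this set and to $C$ gives the first half of (ii) for large $N$. Applying $(*)$ to $f(K\cup\bigcup_pR_p)$ and $L$ gives the second half.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $(D,f)$ be a piece of radius $r$, and let $r<s\le R$ and $\epsilon>0$. There is a collared $\epsilon$-extension $(D',f')$, with radius in $(R,R+1)$, such that every path in $D'$ from $D$ to the set $\{|f'|\ge s\}$ has $f'$-length greater than $2$.
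\end{lemma}

\begin{proof}
Let $K_0$ be a thickening of $D$ and let $X$ be the interior of a larger one. Put $\rho_i=(1+\delta)^ir$, where $0<\delta<1/4$ is so small that
\begin{equation}\label{eq:delta}
	|f|>\rho_2\ \text{ on } bK_0\qquad\text{and}\qquad s-\rho_2>5\sqrt\delta.
\end{equation}
We may assume that $\epsilon<\rho_1-r$.

\smallskip
\noindent{\em The polytopes.} Choose a finite set $V$ of unit vectors such that
\[
	P=\{\zeta\in\C^2: \Re\langle\zeta,v\rangle\le1\text{ for all }v\in V\}\subset(1+\delta)\B,
\]
and an integer $n$ with $\rho_n>R$. List the half-spaces $\{\Re\langle\zeta,v\rangle\le\rho_i\}$, for $v\in V$ and $1\le i\le n$, as $H_1,\ldots,H_m$ in order of nondecreasing $i$. Set
\[
	C_k=\rho_{n+1}P\cap H_{k+1}\cap\cdots\cap H_m\quad(0\le k\le m),\qquad F_k=C_k\cap bH_k\quad(1\le k\le m).
\]
Then $C_0=\rho_1P\subset\rho_2\B$, $C_{k-1}=C_k\cap H_k$, and $C_m\supset\rho_{n+1}\overline\B$. Fix $0<\eta<\sqrt\delta/(4m)$, let $U_k$ be the open $\eta$-neighborhood of the face $F_k$, and put
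\[
	L=C_m\setminus(\rho_2\B\cup U_1\cup\cdots\cup U_m).
\]

\smallskip
\noindent{\em The extension.} Starting from $f_0=f$ and $K_0$, we construct embeddings $f_k=\Phi_k\circ f_{k-1}$ of $X$ and domains $K_k$ such that
\[
	f_k(bK_k)\cap C_k=\emptyset\quad\text{and}\quad f_k(K_k)\cap L\cap C_k=\emptyset.
\]
This holds for $k=0$. To pass from $k-1$ to $k$, apply Lemma \ref{lem:cut} to $C_k$, $H_k$, $L\cap C_k$, and $\epsilon/m$, with the isotopy supported away from $D$. The lemma applies because $C_k\cap H_k=C_{k-1}$ and $L\cap F_k=\emptyset$.

Every $H_k$ contains $\rho_1\overline\B$, so part (i) of that lemma shows that $f'=f_m$ satisfies $|f'-f|<\epsilon$ on $D$ and $|f'|>r-\epsilon$ on $X\setminus D$. Since $|f'|>\rho_{n+1}$ on $bK_m$, Lemma \ref{lem:trim} gives a collared $\epsilon$-extension $(D',f')$ with $D'\subset K_m$ and radius in $(R,R+1)$. Its image misses $L$.

\smallskip
\noindent{\em The length.} Suppose that $bH_k$ is tangent to the sphere of radius $\rho_i$. Then $F_k\subset\rho_{i+1}P\subset\rho_{i+2}\B$. At a point $\zeta\in F_k$, the component of the gradient of $|\cdot|$ parallel to $bH_k$ therefore has length
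\[
	\sqrt{1-\rho_i^2/|\zeta|^2}\le\sqrt{1-(1+\delta)^{-4}}\le2\sqrt\delta.
\]
As $F_k$ is convex, it follows that
\begin{equation}\label{eq:lip}
	\big||\zeta|-|\xi|\big|\le2\sqrt\delta\,|\zeta-\xi|+4\eta\quad\text{for all }\zeta,\xi\in\overline U_k.
\end{equation}
The $f'$-image of a path as in the statement contains a subpath $\alpha$ which lies in the shell $\{\rho_2\le|\zeta|\le s\}$ and joins its two boundary spheres. It misses $L$, so it lies in $\bigcup_kU_k$. Starting at the beginning of $\alpha$, pick a set $U_k$ containing the current point, advance to the supremum of the times at which $\alpha$ is in $U_k$, and repeat. No index is picked twice. So $\alpha$ is divided into at most $m$ arcs, each with both ends in one $\overline U_k$. Summing \eqref{eq:lip} over these arcs gives
\[
	s-\rho_2\le2\sqrt\delta\,\length(\alpha)+4m\eta.
\]
By \eqref{eq:delta} and the choice of $\eta$, we get $\length(\alpha)>2$.
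\end{proof}

\subsection{Approaching given points}

\begin{lemma}\label{lem:hit}
Let $(D,f)$ be a piece of radius $r$, let $s>r$ and $\epsilon>0$, and let $A\subset s\B\setminus r\overline\B$ be finite. There is a collared $\epsilon$-extension of radius less than $s$ whose image comes within $\epsilon$ of every point of $A$.
\end{lemma}

\begin{proof}
Call a point $\xi$ with $|\xi|>r$ {\em attainable} if, for every $\epsilon>0$, some collared $\epsilon$-extension of radius less than $|\xi|+\epsilon$ comes within $\epsilon$ of $\xi$. It suffices to show that, for any piece, all such points are attainable. Indeed, we can then perturb the points of $A$ to have distinct norms and treat them one at a time, in increasing order of norm.

The attainable points form a closed subset of $\{|\xi|>r\}$. Thickenings show that there are attainable points with norm arbitrarily close to $r$.

\smallskip
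\noindent{\em Claim. If $\xi$ is attainable and $\langle\xi,v\rangle=0$, then $\xi+v$ is attainable.}

\smallskip
Choose unitary coordinates in which $\xi=(c,0)$ and $v=(0,b)$, with $c>r$ and $b\ge0$. Given $\epsilon>0$, take $0<\eta<\min\{\epsilon/3,(c-r)/4\}$ so small that the part of $(c+\eta)\B$ outside the half-space $H=\{\Re z\le c-2\eta\}$ lies within $\epsilon$ of $\xi$. Let $(D_1,f_1)$ be an extension given by the attainability of $\xi$, with $\eta$ in place of $\epsilon$. Let $f_1(q)=(z_0,w_0)$ be a point of $f_1(D_1)$ where $\Re z$ is largest, so that $\Re z_0>c-\eta$. For large $N$ the shear
\[
	\Psi(z,w)=\big(z,\,w+be^{N(z-z_0)}\big)
\]
moves the points of $H$ by less than $\eta$; fix such an $N$. We have $\Psi(f_1(q))=f_1(q)+v$, and $|e^{N(z-z_0)}|\le1$ on $f_1(D_1)$. Hence $\Psi$ maps $f_1(D_1)\setminus H$ to within $\epsilon$ of the disc $\{(c,w):|w|\le b\}$, and so
\begin{equation}\label{eq:hit}
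	|\Psi(f_1(q))-(\xi+v)|<\epsilon,\qquad |\Psi\circ f_1|<|\xi+v|+\epsilon\ \text{ on } D_1.
\end{equation}

By Lemma \ref{lem:extend}, $(D_1,f_1)$ has a collared $\eta'$-extension $(D_2,f_2)$ of radius so large that $f'=\Psi\circ f_2$ satisfies $|f'|>|\xi+v|+\epsilon$ on $bD_2$. We take $\eta'<\eta$ so small that \eqref{eq:hit} still holds with $f_2$ in place of $f_1$. Now $(D_2,f_2)$ is a $2\eta$-extension of $(D,f)$, and $\Psi(H)=H\supset(r+2\eta)\overline\B$. So $f'$ satisfies \eqref{eq:ext} on $D_2$. Lemma \ref{lem:trim}, applied to $f'$ and $D_1\subset\mathring D_2$, proves the claim.

\smallskip
Next let $\xi$ be attainable, and let $\xi'$ satisfy $\langle\xi,\xi'\rangle=0$ and $|\xi'|=|\xi|$. Let $J$ be the rotation of the real plane $\R\xi+\R\xi'$ which takes $\xi$ to $\xi'$. The Hermitian product is real on this plane, so $\langle\zeta,J\zeta\rangle=0$ there. By the claim, the points $(\Id+\theta J/n)^n\xi$ are attainable for all $\theta\in\R$ and $n\ge1$. Hence so is their limit $\cos\theta\,\xi+\sin\theta\,\xi'$.

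Two such moves lead from $(c,0)$ to any point $(ce^{\I\alpha}\sin\theta,\,ce^{\I\beta}\cos\theta)$ of the same norm: first go to $(0,ce^{\I\beta})$, then turn towards $(ce^{\I\alpha},0)$. So attainability depends only on the norm. By the claim it passes from one norm to all larger ones, and the lemma follows.
\end{proof}

\subsection{Adding an end or a handle}

\begin{lemma}\label{lem:graft}
Let $(D,f)$ be a piece of radius $r$, let $\Gamma$ be a component of $bD$, and let $k\in\{1,2,3\}$ and $\epsilon>0$. There is an $\epsilon$-extension of type $(\Gamma,k)$ and of radius less than $r+\epsilon$.
\end{lemma}

\begin{proof}
Pick $p\in\Gamma$, choose unitary coordinates in which $f(p)=(r,0)$, and write $f=(z,w)$. At $p$ we have $2r\,d(\Re z)=d|f|^2\ne0$. So $z$ is a local coordinate there, in which $|f|$ increases along the positive real direction. Moreover, $\Re z<r$ on $D\setminus\{p\}$. Hence, if $X$ is the interior of a thin enough thickening of $D$ and $0<\rho<\epsilon$ is small enough, then:
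\begin{itemize}
\item The set $\{q\in X: z(q)\in[r,\infty)\}$ is an arc running from $p$ to $bX$.
\item The set $\Delta=\{q\in X:|z(q)-r|<\rho\}$ is relatively compact in $X$, and $z$ maps it biholomorphically onto the disc of center $r$ and radius $\rho$.
\end{itemize}

Consider the equation
\begin{equation}\label{eq:cover}
	v+1/v=t^2-7t+8.
\end{equation}
Its two roots $v$ are reciprocal. They have modulus $1$ exactly when the right side is in $[-2,2]$, that is, for $t\in[1,2]\cup[5,6]$. They coincide exactly at the four simple branch points $(t_1,t_2,t_3,t_4)=(1,2,5,6)$.

For $0<\delta<\rho/6$ regard $t=(z-r)/\delta$ as a function on $X$. Let $Y$ be $X$ with the slit $\{t\in[t_{k+1},\infty)\}$ removed, and define
\begin{gather*}
	X'=\{(q,v)\in Y\times\C^*: \text{\eqref{eq:cover} holds with $t=t(q)$, and $q\in\Delta$ or $|v|<1$}\},\\
	g(q,v)=\big(z(q),\,w(q)+\delta v\big).
\end{gather*}
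Thus the Riemann surface $X'$ has both sheets over $\Delta\cap Y$ and only the sheet $|v|<1$ elsewhere. Since $\Re t\le0$ on $D$, we may identify $D$ with its lift to that sheet.

\smallskip
\noindent{\em The map $g$ is an embedding.} Its first component tells whether $q\in\Delta$. Over $\Delta$ it is the restriction of an embedding of $\Delta\times\C$. On the sheet $|v|<1$ the root $v$ is a holomorphic function of $z$, so there $g$ is $f$ followed by a shear. This proves the assertion. Note also that $|g-f|<\delta$ where $|v|<1$, and that $|g|\ge|z|>r-\rho$ over $\Delta$. So $g$ satisfies \eqref{eq:ext} on $X'$.

\smallskip
\noindent{\em The topology of $X'$.} The part $\Sigma$ of $X'$ over the slit disc $\Delta\cap Y$ is a double cover with $k$ branch points. It is a disc, an annulus, or a torus with one hole for $k=1,2,3$, respectively, and it deformation retracts onto the preimage $G$ of the segment $\{t\in[0,t_k]\}$. The graph $G$ meets $D$ only at $p$, so a thin regular neighborhood $K$ of $D\cup G$ has type $(\Gamma,k)$ over $D$.

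Now $X'$ is the union of $\Sigma$ and the sheet $|v|<1$ over $X\setminus\{t\in[1,\infty)\}$. This sheet deformation retracts onto $D$ and meets $\Sigma$ in a slit disc containing $p$. Thus $X'$ is a boundary connected sum of $X$ and $\Sigma$, the inclusion $K\subset X'$ is a homotopy equivalence, and $X'\setminus\mathring K\cong bK\times[0,1)$.

\smallskip
\noindent{\em The size of $g$.} Put $s=r+(t_k+\frac12)\delta<r+\epsilon$ and let $\delta$ be small. On $D$ we have $|g|<r+\delta<s$. On $G$ the root $v$ is bounded and $w=O(\delta)$, so
\[
	|g|^2\le(r+t_k\delta)^2+O(\delta^2)<s^2.
\]
Hence $|g|<s$ on $K$ if $K$ is thin enough. On the other hand, $|g|>s$ on the frontier of $X'$ in the full double cover, which consists of three parts:
\begin{itemize}
\item Over the slit, $|g|\ge|z|\ge r+t_{k+1}\delta$.
\item On the sheet $|v|<1$ over $bX$, $|g|\ge\min_{bX}|f|-\delta$, and this minimum exceeds $r$.
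\item On the sheet $|v|>1$ over $b\Delta$, $|t|=\rho/\delta$, so $|\delta v|\sim\rho^2/\delta\to\infty$ as $\delta\to0$.
\end{itemize}
So $\{|g|\le s\}$ is compact in $X'$, and Lemma \ref{lem:trim} gives the required piece.
\end{proof}

\section{Proof of the main theorem}\label{sec:MT}

Theorem \ref{th:intro} will follow from the next statement, which includes approximation.

\begin{theorem}\label{th:main}
Let $M_0\Subset M_1\Subset\cdots$ be an exhaustion of an open smooth surface $M$ by compact domains, each $M_j$, $j\ge1$, having some type $(\Gamma_j,k_j)$ over $M_{j-1}$. Suppose that $M_0$ carries a complex structure and that $(M_0,f_0)$ is a piece of radius $r_0<1$. Let $\Lambda\subset\B$ be closed and discrete, with $\Lambda\cap r_0\overline\B\subset f_0(M_0)$, and let $\epsilon>0$. Then the complex structure extends to $M$ in such a way that there is a complete proper holomorphic embedding $F\colon M\hookrightarrow\B$ satisfying:
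\begin{enumerate}[\rm (i)]
\item $|F-f_0|<\epsilon$ on $M_0$, and $|F|>r_0-\epsilon$ on $M\setminus M_0$.
\item $\Lambda\subset F(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We extend the complex structure to $M_1,M_2,\ldots$ in turn, and construct maps $f_j$ with the following properties for $j\ge1$.
\begin{enumerate}[\rm (1$_j$)]
\item $(M_j,f_j)$ is an $\epsilon_j$-extension of $(M_{j-1},f_{j-1})$, with radius $r_j\in(1-1/j,1)$.
\item $\Lambda\cap r_j\overline\B\subset f_j(M_j)$, and $f_j=f_{j-1}$ on $M_{j-1}\cap f_{j-1}^{-1}(\Lambda)$.
\item Every path in $M_j$ from $M_{j-1}$ to $bM_j$ has $f_j$-length greater than $1$.
\end{enumerate}
Here $\epsilon_j>0$ can be prescribed freely once $f_{j-1}$ is known.

Let us first see that this proves the theorem. Take $\epsilon_1<\epsilon/2$ and $\epsilon_{j+1}<\epsilon_j/2$. By the Cauchy estimates we can take $\epsilon_{j+1}$ so small that every holomorphic map within $2\epsilon_{j+1}$ of $f_j$ on $M_j$ is an embedding on $M_{j-1}$ and gives length greater than $1/2$ to the paths in (3$_j$). The maps $f_j$ then converge to a holomorphic map $F\colon M\to\overline\B$, with $|F-f_j|<2\epsilon_{j+1}$ on $M_j$. So $F$ is an embedding, and $F(M)\subset\B$ by the maximum principle. It is complete, because a divergent path crosses all but finitely many of the disjoint regions $\mathring M_j\setminus M_{j-1}$. By (1$_j$),
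\[
	|F|>r_{j-1}-2\epsilon_j\quad\text{on } M_j\setminus M_{j-1}.
\]
Hence $F$ is proper into $\B$ and satisfies (i). Finally, (2$_j$) gives (ii).

For the inductive step, assume that $(M_{j-1},f_{j-1})$ and $\epsilon_j$ are given. Choose numbers
\[
	\max\{r_{j-1},1-1/j\}<s_0<s<s'<1
\]
such that no point of $\Lambda$ has norm in $[s_0,s']$, and let $\lambda_1,\ldots,\lambda_n$ be the points of $\Lambda\cap s_0\B$. For a small $\tau>0$ we apply three lemmas in succession, each with error $\tau$. First we apply Lemma \ref{lem:graft} with the type $(\Gamma_j,k_j)$. Next we apply Lemma \ref{lem:hit} with the bound $s_0$ and the points $\lambda_i$ of norm greater than $r_{j-1}$; call $K$ the domain so obtained. Last we apply Lemma \ref{lem:extend} with $s$ and $R=1$.

The result is a $3\tau$-extension $(E,g)$ of $(M_{j-1},f_{j-1})$, with radius in $(1,2)$, such that:
\begin{enumerate}[\rm (a)]
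\item $K$ has type $(\Gamma_j,k_j)$ over $M_{j-1}$, $E\setminus\mathring K$ is a collar, and $|g|<s_0+\tau$ on $K$.
\item There are points $a_i\in K$ with $|g(a_i)-\lambda_i|<3\tau$. When $|\lambda_i|\le r_{j-1}$, we take for $a_i$ the point of $M_{j-1}$ with $f_{j-1}(a_i)=\lambda_i$.
\item Every path in $E$ from $K$ to $\{|g|\ge s\}$ has $g$-length greater than $2$.
\end{enumerate}

To remove the errors in (b), fix a linear form $\ell$ on $\C^2$ which separates $\lambda_1,\ldots,\lambda_n$. Put $\xi_i=g(a_i)$ and
\[
	\Theta(\zeta)=\zeta+\sum_{i=1}^n(\lambda_i-\xi_i)\prod_{l\ne i}\frac{\ell(\zeta-\xi_l)}{\ell(\xi_i-\xi_l)}.
\]
Then $\Theta(\xi_i)=\lambda_i$. As $\Theta$ depends on $g$ only through the points $\xi_i$, it tends to the identity in $\mathcal C^1(2\overline\B)$ as $\tau\to0$. So for small $\tau$ we have $|\Theta(\zeta)-\Theta(\zeta')|\ge|\zeta-\zeta'|/2$ on $2\overline\B$. Hence $f_j=\Theta\circ g$ is an embedding of $E$ with $f_j(a_i)=\lambda_i$, and $f_j$-lengths are at least half the $g$-lengths.

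For small $\tau$ we also have $|f_j|<s$ on $K$ and $|f_j|>s'$ on $bE$. By Lemma \ref{lem:trim} there is a piece $(D,f_j)$ of radius $r_j\in(\frac{s+s'}2,s')$ such that $D\setminus\mathring K$ is a collar. Again for small $\tau$, it is an $\epsilon_j$-extension of $(M_{j-1},f_{j-1})$, and $|g|>s$ on $bD$. In view of (b) and (c), conditions (1$_j$)--(3$_j$) hold with $D$ in place of $M_j$.

By (a), the domains $D$ and $M_j$ have the same type over $M_{j-1}$. We transport the complex structure and the map $f_j$ by a diffeomorphism $M_j\to D$ which is the identity on $M_{j-1}$. This closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro}]
Exhaust $M$ as in Lemma \ref{lem:exhaustion}, and choose $0<r_0<1$ so small that $\Lambda\cap r_0\overline\B\subset\{0\}$. Identify $M_0$ with the disc $\{z\in\C:|z|\le r_0\}$ and put $f_0(z)=(z,0)$. Theorem \ref{th:main} now provides the complex structure and the embedding.
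\end{proof}

\begin{thebibliography}{99}

\bibitem{A-survey}
A.~Alarc\'on.
\newblock The Yang problem for complete bounded complex submanifolds: a survey.
\newblock arXiv:2212.08521.

\bibitem{AF}
A.~Alarc\'on and F.~Forstneri\v c.
\newblock Embedded complex curves in the affine plane.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 203, 2024. arXiv:2301.10304.

\bibitem{AG}
A.~Alarc\'on and J.~Globevnik.
\newblock Complete embedded complex curves in the ball of $\C^2$ can have any topology.
\newblock {\em Anal. PDE}, 10(8):1987--1999, 2017.

\bibitem{AGL}
A.~Alarc\'on, J.~Globevnik, and F.~J. L\'opez.
\newblock A construction of complete complex hypersurfaces in the ball with control on the topology.
\newblock {\em J. Reine Angew. Math.}, 751:289--308, 2019.

\bibitem{AL-MA}
A.~Alarc\'on and F.~J. L\'opez.
\newblock Null curves in $\C^3$ and Calabi--Yau conjectures.
\newblock {\em Math. Ann.}, 355(2):429--455, 2013.

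\bibitem{AL-JGA}
A.~Alarc\'on and F.~J. L\'opez.
\newblock Proper holomorphic embeddings of Riemann surfaces with arbitrary topology into $\C^2$.
\newblock {\em J. Geom. Anal.}, 23(4):1794--1805, 2013.

\bibitem{AL-JEMS}
A.~Alarc\'on and F.~J. L\'opez.
\newblock Complete bounded embedded complex curves in $\C^2$.
\newblock {\em J. Eur. Math. Soc.}, 18(8):1675--1705, 2016.

\bibitem{BF}
G.~T. Buzzard and F.~Forstneri\v c.
\newblock A Carleman type theorem for proper holomorphic embeddings.
\newblock {\em Ark. Mat.}, 35:157--169, 1997.

\bibitem{CK}
S.~Charpentier and \L.~Kosi\'nski.
\newblock Construction of labyrinths in pseudoconvex domains.
\newblock {\em Math. Z.}, 296:1021--1025, 2020.

\bibitem{FMM}
L.~Ferrer, F.~Mart\'in, and W.~H. Meeks III.
\newblock Existence of proper minimal surfaces of arbitrary topological type.
\newblock {\em Adv. Math.}, 231:378--413, 2012. arXiv:0903.4194.

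\bibitem{F-CAP}
F.~Forstneri\v c.
\newblock Runge approximation on convex sets implies the Oka property.
\newblock {\em Ann. of Math. (2)}, 163(2):689--707, 2006.

\bibitem{FW}
F.~Forstneri\v c and E.~F. Wold.
\newblock Bordered Riemann surfaces in $\C^2$.
\newblock {\em J. Math. Pures Appl. (9)}, 91(1):100--114, 2009.

\bibitem{G-AM}
J.~Globevnik.
\newblock A complete complex hypersurface in the ball of $\C^N$.
\newblock {\em Ann. of Math. (2)}, 182(3):1067--1091, 2015.

\bibitem{G-JMAA}
J.~Globevnik.
\newblock Embedding complete holomorphic discs through discrete sets.
\newblock {\em J. Math. Anal. Appl.}, 444(2):827--838, 2016.

\bibitem{GS}
J.~Globevnik and B.~Stens{\o}nes.
\newblock Holomorphic embeddings of planar domains into $\C^2$.
\newblock {\em Math. Ann.}, 303:579--597, 1995.

\bibitem{Jones}
P.~W. Jones.
\newblock A complete bounded complex submanifold of $\C^3$.
\newblock {\em Proc. Amer. Math. Soc.}, 76(2):305--306, 1979.

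\bibitem{Orevkov}
S.~Yu. Orevkov.
\newblock Proper analytic embedding of $\mathbb{CP}^1$ minus a Cantor set into $\C^2$.
\newblock {\em Russian Math. Surveys}, 63:168--169, 2008.

\bibitem{Wold}
E.~F. Wold.
\newblock Proper holomorphic embeddings of finitely and some infinitely connected subsets of $\C$ into $\C^2$.
\newblock {\em Math. Z.}, 252:1--9, 2006.

\bibitem{Yang}
P.~Yang.
\newblock Curvature of complex submanifolds of $\C^n$.
\newblock In {\em Several complex variables (Proc. Sympos. Pure Math., Vol. XXX, Part 2)}, pages 135--137. Amer. Math. Soc., Providence, R.I., 1977.

\end{thebibliography}

\end{document}
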